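\documentclass[a4paper,english,fontsize=10pt,parskip=half,abstracton]{scrartcl}
\usepackage{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,left=20mm,right=20mm,top=30mm,bottom=30mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\C}{\operatorname{C}}
\newcommand{\N}{\operatorname{N}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}

\title{Loewy lengths of centers of blocks\\ and of fixed point algebras}
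\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\frenchspacing
\maketitle
\begin{abstract}\noindent
Let $B$ be a block of a finite group over an algebraically closed field $F$ of characteristic $p$, with abelian defect group $D$ and inertial quotient $I\ne 1$. Külshammer and Sambale bounded the Loewy length of the center $ZB$ by that of $FD$. We show that it is governed by the fixed point algebra $FD^I$: if $r$ is the rank of $[D,I]$, then $0\le LL(ZB)-LL(FD^I)\le r-1$. The error term is asymptotically optimal. If all cyclic factors of $[D,I]$ are large, we prove that $LL(ZB)=LL(FD^I)$. In that case the centers of $B$ and of its Brauer correspondent have the same Loewy length, as predicted by Broué's Conjecture.
\end{abstract}

\section{Introduction}

Let $G$ be a finite group, let $F$ be an algebraically closed field of characteristic $p>0$, and let $B$ be a block of $FG$ with defect group $D$. For a finite-dimensional $F$-algebra $A$ we write $ZA$ for the center, $JA$ for the Jacobson radical and $LL(A)$ for the \emph{Loewy length}, that is, the nilpotency index of $JA$. The \emph{Reynolds ideal} $RB$ consists of the central elements in the socle of $B$. Okuyama~\cite{Okuyama} proved that $LL(ZB)\le|D|$. For abelian $D$, Külshammer and Sambale~\cite[Theorem~1]{KS} sharpened this to
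\begin{equation}\label{KSbound}
LL(ZB/RB)<LL(FD)\qquad\text{and}\qquad LL(ZB)\le LL(FD).
\end{equation}
The later papers \cite{KOS,Otokita} deal mainly with non-abelian defect groups. As far as we know, \eqref{KSbound} is the best published bound for arbitrary blocks with abelian defect groups.

From now on $D$ is abelian. Nilpotent blocks attain the bound \eqref{KSbound}, but the bound takes no account of the \emph{inertial quotient} $I$ of $B$, which is a $p'$-group of automorphisms of $D$. The known lower bound does: by Broué~\cite[Proposition~(III)1.1]{Broue}, the fixed point algebra $FD^I$ is a quotient of $ZB$, and so $LL(FD^I)\le LL(ZB)$. These two bounds can be far apart. For instance, $LL(FD^I)=2$ whenever $I$ is transitive on $D\setminus\{1\}$. The lower bound is exact if $I$ acts semiregularly on $[D,I]$ (see \cite[Corollary~5]{KS}), but it is not exact for the group $(C_3\times C_3)\rtimes SD_{16}$ in characteristic $3$.

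Our main result says that the lower bound is always nearly exact. We call a subgroup of $D$ \emph{closed} if it has the form $\C_D(U)$ with $U\le I$. Let $h$ be the largest length of a chain $Q_0<\ldots<Q_h$ of closed subgroups, and let $r$ be the rank of $[D,I]$. Closed subgroups are direct factors of $D$ containing $\C_D(I)$, so $h\le r$. Also, $h$ is at most the number of prime factors of $|I|$, counted with multiplicities.

\begin{Theorem}\label{main}
Let $B$ be a block of $FG$ with abelian defect group $D$ and inertial quotient $I\ne 1$. Then
\[LL(FD^I)\le LL(ZB)\le LL(FD^I)+h-1\le LL(FD^I)+r-1.\]
\end{Theorem}

The error term depends neither on $p$ nor on the exponent of $D$. The semiregular case is the case $h=1$. For the group $(C_3\times C_3)\rtimes SD_{16}$ we have $h=r=2$, $LL(FD^I)=2$ and $LL(ZB)=3$, so the upper bound is attained. In Proposition~\ref{sharp} we construct blocks of arbitrarily large rank for which the difference is at least $r-2r^{3/4}$. Theorem~\ref{main} is deduced from a finer statement (Theorem~\ref{fine}) which also contains \eqref{KSbound}. For homocyclic $D$ it leads to a formula for $LL(ZB)$ in terms of an $F$-pure threshold, correct up to the rank of $D$ (Corollary~\ref{fpt}).

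Our second result removes the error term when $[D,I]$ has no small cyclic factors.

\begin{Theorem}\label{exact}
Let $B$ be a block of $FG$ with abelian defect group $D$ and inertial quotient $I$. Suppose that $[D,I]$ has type $(q_1,\ldots,q_r)$ with $q_i\ge p^2|I|^{r+1}$ for all $i$. Then $LL(ZB)=LL(FD^I)$.
\end{Theorem}

Since $I$ embeds in $\GL(r,p)$, the threshold is bounded in terms of $p$ and $r$. The Brauer correspondent $b$ of $B$ in $\N_G(D)$ has the same $D$ and $I$ as $B$. Hence Theorem~\ref{exact} gives $LL(ZB)=LL(Zb)$, and Theorem~\ref{main} gives $\lvert LL(ZB)-LL(Zb)\rvert\le h-1$ in general. Broué's Abelian Defect Group Conjecture predicts $LL(ZB)=LL(Zb)$ in all cases. We do not prove this equality when $h\ge2$ and $[D,I]$ has small cyclic factors. Our arguments do not use the classification of finite simple groups.

As in \cite{KS,KOS,Otokita}, we work with Brauer homomorphisms and with ideals spanned by class sums of small defect. The new step is to apply a derivation which acts on such an ideal as multiplication by a unit. This derivation comes from the centralizer decomposition of the first Hochschild cohomology. Its construction by means of the transfer follows Fleischmann--Janiszczak--Lempken~\cite{FJL} and Antrobus--Briggs--Rubio y Degrassi~\cite{ABR}, who use it to produce outer derivations. Up to sign, the unit is the image of the derivation under the BV operator, as computed by Benson--Kessar--Linckelmann~\cite{BKL}. We give a direct account which needs no cohomology.

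We close this section with some notation. The coefficient of $x\in G$ in $w\in FG$ is denoted by $w(x)$, and $U^+$ is the sum of a subset $U\subseteq G$. The ideal $RFG$ consists of the elements which are constant on $p'$-sections. We fix a maximal $B$-subpair $(D,e_D)$, so that $I=\N_G(D,e_D)/\C_G(D)$. For $P\le D$ let $(P,e_P)$ be the subpair contained in $(D,e_D)$, and set $B_P:=F\C_G(P)e_P$. Every $B$-subpair is conjugate to some $(P,e_P)$. Since $D$ is abelian, $\N_G(P,e_P)/\C_G(P)$ is a $p'$-group, and the block $B_P$ has defect group $D$ and inertial quotient $\C_I(P)$ (see \cite{Linckelmann} for these facts). The maps
\[\beta_P\colon ZB\to ZB_P,\qquad z\mapsto\Br_P(z)e_P\]
are algebra homomorphisms, and $\Br_Q(\beta_P(z))e_{PQ}=\beta_{PQ}(z)$ for $Q\le D$. We identify $ZB_D=FDe_D$ with $FD$ and write $\beta:=\beta_D$. Broué's result quoted above says that $\beta(ZB)=FD^I$. Finally, we put $\fa:=J(FD^I)$.

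\section{Arbitrary abelian defect groups}

For $P\le D$ and $H:=\C_G(P)$ we consider the ideal
\[\Gamma_P:=\Tr_P^H(B_P)\]
of $ZB_P$. It consists of the elements of $ZB_P$ which are supported on conjugacy classes of $H$ with defect group $P$. If $x$ lies in such a class, then the $p$-part of $x$ lies in $P$. Therefore $\Tr_P^H(FH)$ is a free $FP$-module, and the sums of the $p$-regular classes with defect group $P$ form a basis. Conjugating $B_P$-subpairs into $(D,e_D)$, we see that for $y\in ZB_P$
\begin{equation}\label{Gamma}
y\in\Gamma_P\quad\Longleftrightarrow\quad\Br_Q(y)e_Q=0\ \text{ whenever }P<Q\le D.
\end{equation}
A theorem of Watanabe~\cite[Theorem~2]{Watanabe} states that $\beta_{\C_D(I)}$ is an isomorphism. We apply it to $B_P$ and find that $y\mapsto\Br_Q(y)e_Q$ is injective on $ZB_P$ for $Q=\C_D(\C_I(P))$. Consequently,
\begin{equation}\label{closed}
\Gamma_P\ne0\quad\Longrightarrow\quad P\text{ is closed}.
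\end{equation}

The following lemma is the key to both theorems.

\begin{Lemma}\label{der}
Let $P<D$. Then there exist an $FP$-linear derivation $\xi$ of $ZB_P$ and a unit $\delta\in ZB_P$ such that
\[\xi(w)=\delta w\qquad\text{and}\qquad\xi(z)w=0\]
for all $w\in\Gamma_P$ and $z\in ZB_P$.
\end{Lemma}
\begin{proof}
Let $H:=\C_G(P)$, and let $\lambda$ be the central character of $B_P$. Since $B_P$ has a defect class, there is a $p$-regular element $s\in H$ such that $D$ is a Sylow $p$-subgroup of $\C_H(s)$ and $\lambda((s^H)^+)\ne0$. Choose a homomorphism $\phi\colon D\to(\mathbb{F}_p,+)$ and $u\in D$ such that $\phi(P)=0$ and $\phi(u)=1$. Set $g:=us$, $C:=\C_H(g)$ and $L:=g^H$. Then $D$ is a Sylow $p$-subgroup of $C$.

Let $\chi$ be an irreducible character of height $0$ in $B_P$. The numbers $|L|/\chi(1)$ and $|s^H|/\chi(1)$ are $p$-adic units, and $\chi(g)$ is congruent to $\chi(s)$ modulo a prime over $p$. Hence $\lambda(L^+)\ne0$, and $L^+e_P$ is a unit of $ZB_P$. Let $\psi\colon C\to\mathbb{F}_p$ be the composite of the transfer $C\to D$ with $\phi$. The transfer raises the elements of $P\langle u\rangle$ to the power $|C:D|$, because they are central in $C$. It follows that $\psi(P)=0$ and $\psi(g)=\psi(u)\ne0$.

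For $k\in L$ we choose $t_k\in H$ with $t_kgt_k^{-1}=k$. For $x\in H$ we write $k^x=x^{-1}kx$ and define $\gamma(k,x):=\psi(t_k^{-1}xt_{k^x})$. Then
\[\gamma(k,xy)=\gamma(k,x)+\gamma(k^x,y),\qquad\gamma(k,k)=\psi(g),\qquad\gamma(k,v)=0\]
for $x,y\in H$ and $v\in P$. By the first and the last of these equations,
\[\xi(x):=\sum_{k\in L}\gamma(k,x)\,kx\qquad(x\in H)\]
extends to an $FP$-linear derivation of $FH$. Every derivation preserves the center and annihilates the block idempotents. So $\xi$ restricts to $ZB_P$.

Let $\Tr:=\Tr_P^H$ and $a\in H$. For $x\in H$ we have
\[\xi(xax^{-1})=x\xi(a)x^{-1}+\sum_{k\in L}\gamma(k,x)\,kxax^{-1}-\sum_{k\in L}\gamma(k,x)\,xax^{-1}k.\]
We sum over $xP\in H/P$ and, for each $k$, replace $x$ by $kx$ in the last term. Since $\gamma(k,kx)=\psi(g)+\gamma(k,x)$, this gives
\[\xi(\Tr(a))=\Tr(\xi(a))-\psi(g)L^+\Tr(a).\]
Now let $a$ be $p$-regular. In the sum $\Tr(\xi(a))=\sum_k\gamma(k,a)\Tr(ka)$, the element $\Tr(ka)$ depends only on the $\langle a\rangle$-orbit of $k$. If this orbit has length $m$, then the corresponding coefficients add up to $\gamma(k,a^m)=\psi(t_k^{-1}a^mt_k)$. This is $0$, as $a^m$ is $p$-regular. Thus $\Tr(\xi(a))=0$.

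The elements $\Tr(a)$ with $a$ $p$-regular generate $\Tr(FH)$ over $FP$. Therefore the first claim holds with $\delta:=-\psi(g)L^+e_P$. Since $\Gamma_P$ is an ideal, we also obtain $\xi(z)w=\xi(zw)-z\xi(w)=\delta zw-z\delta w=0$.
\end{proof}

Next we need a relative form of the comparison of coefficients used in \cite[Proposition~2]{KS}.

\begin{Lemma}\label{reynolds}
Let $P\le D$ and $w\in ZB_P$. If $(u-1)\Br_{\langle u\rangle}(w)e_{P\langle u\rangle}=0$ for all $u\in D\setminus P$, then $w\in\Gamma_P+RB_P$.
\end{Lemma}
\begin{proof}
Let $H:=\C_G(P)$. After conjugating subpairs, the hypothesis says that $(u-1)\Br_{\langle u\rangle}(w)=0$ for every $p$-element $u\in H\setminus P$. In other words, $w(ux)=w(x)$ for all $x\in\C_H(u)$. Let $s\in H$ be $p$-regular and suppose that $\C_H(s)$ contains a $p$-element $u\notin P$. For $v\in P$ we have $uv\notin P$, and so $w(vs)=w(uvs)=w(s)$. Hence $w$ is constant on the $p'$-section of $s$. All remaining $p'$-sections are unions of classes with defect group $P$. This shows that $w\in\Tr_P^H(FH)+RFH$, and it remains to multiply by $e_P$.
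\end{proof}

We can now show that a non-zero product in $ZB$ stays non-zero in $FD$ once at most $h$ of its factors have been exchanged.

\begin{Proposition}\label{exchange}
Let $z_1,\ldots,z_n\in ZB$, $Q\le D$ and $a\in FQ$ such that $a\beta_Q(z_1\cdots z_n)\ne0$. Then there exist a subset $T\subseteq\{1,\ldots,n\}$ with $|T|\le h$ and elements $u_i\in D$ for $i\in T$ such that
\[a\prod_{i\in T}(u_i-1)\prod_{i\notin T}\beta(z_i)\ne0.\]
\end{Proposition}
\begin{proof}
Let $h(Q)\le h$ be the largest length of a chain of closed subgroups containing $Q$. We prove by induction on $|D:Q|$ that $T$ can be chosen with $|T|\le h(Q)$. Let $P$ be maximal subject to $Q\le P\le D$ and
\[y:=a\beta_P(z_1\cdots z_n)\ne0.\]
If $P=D$, we take $T=\varnothing$. Otherwise $y\in\Gamma_P$ by \eqref{Gamma}, and $P$ is closed by \eqref{closed}. Put $y_i:=a\beta_P(\prod_{j\ne i}z_j)$. With $\xi$ and $\delta$ as in Lemma~\ref{der},
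\[0\ne\delta y=\xi(y)=\sum_{i=1}^n\xi(\beta_P(z_i))\,y_i.\]
Fix an index $i$ whose summand is non-zero. The element $\xi(\beta_P(z_i))$ annihilates $\Gamma_P\ne0$. So it lies in $JZB_P$, and it annihilates $RB_P$ as well. Therefore $y_i\notin\Gamma_P+RB_P$. By Lemma~\ref{reynolds} there is $u_i\in D\setminus P$ such that
\[a(u_i-1)\,\beta_{P\langle u_i\rangle}\Bigl(\prod_{j\ne i}z_j\Bigr)\ne0.\]
Since $P$ is closed, $h(P\langle u_i\rangle)<h(Q)$. We apply the induction hypothesis to $P\langle u_i\rangle$, $a(u_i-1)$ and the remaining $n-1$ factors, and we add $i$ to the resulting set.
\end{proof}

\begin{Theorem}\label{fine}
Let $B$ be a block of $FG$ with abelian defect group $D$, and let $m\ge0$.
\begin{enumerate}[(i)]
\item If $\fa^m(JFD)^h=0$, then $(JZB)^{m+h}=0$.
\item If $\fa^m(JFD)^{h+1}=0$, then $(JZB)^{m+h}\subseteq RB$.
\end{enumerate}
\end{Theorem}
\begin{proof}
Let $y$ be a product of $m+h$ elements of $JZB$. Note that $\beta(JZB)=\fa\subseteq JFD$. If $y\ne0$, then Proposition~\ref{exchange} with $Q=1$ and $a=1$ yields a non-zero element of $\fa^m(JFD)^h$. Suppose that $y\notin RB$. Since $\Gamma_1\subseteq RB$, Lemma~\ref{reynolds} provides $u\in D$ with $(u-1)\beta_{\langle u\rangle}(y)\ne0$. Now Proposition~\ref{exchange} with $Q=\langle u\rangle$ and $a=u-1$ yields a non-zero element of $\fa^m(JFD)^{h+1}$.
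\end{proof}

As $h\le r<LL(FD)$, the two inequalities \eqref{KSbound} follow by replacing $\fa$ with $JFD$.

\begin{proof}[Proof of Theorem~\ref{main}.]
The lower bound holds because $\beta(ZB)=FD^I$. Since $p\nmid|I|$, the standard symmetrizing form of $FD$ is non-degenerate on $FD^I$. Hence $FD^I$ is a local symmetric algebra, and its socle is spanned by $D^+$. For $m:=LL(FD^I)-1$ it follows that $\fa^mJFD=0$. Moreover, $h\ge1$ as $I\ne1$. Theorem~\ref{fine} now gives $LL(ZB)\le m+h$.
\end{proof}

We record two facts from \cite{KS} for later use. By Watanabe's theorem and \cite[Theorem~7]{KOW}, there is a block $\overline{B}$ with defect group $[D,I]$ and inertial quotient $I$ such that
\begin{equation}\label{split}
ZB\cong F\C_D(I)\otimes Z\overline{B}
\end{equation}
(see the proof of \cite[Corollary~5]{KS}). The algebras $FD$ and $FD^I$ split off the same tensor factor. So the differences between $LL(FD)$, $LL(FD^I)$ and $LL(ZB)$ do not change if we replace $B$ by $\overline{B}$. Secondly, by the proof of \cite[Lemma~4]{KS},
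\begin{equation}\label{square}
\fa\subseteq(JFD)^2\qquad\text{if }\C_D(I)=1.
\end{equation}

As a by-product, Theorem~\ref{fine} is stronger than the second inequality of \eqref{KSbound} for every non-nilpotent block. The strict inequality was conjectured in \cite{KS}.

\begin{Corollary}\label{strict}
If $I\ne1$, then $LL(ZB)<LL(FD)$.
\end{Corollary}
\begin{proof}
By \eqref{split} we may assume that $\C_D(I)=1$. Let $l:=LL(FD)-1$, so that $h\le r\le l$. If $h=l$, then $D$ is an elementary abelian $2$-group with a closed subgroup $\C_D(U)$ of index $2$. This is impossible, since $U$ cannot act without non-trivial fixed points on a group $[D,U]$ of order $2$. Thus $h<l$, and \eqref{square} gives $\fa^{l-h}(JFD)^h\subseteq(JFD)^{2l-h}=0$. Hence $LL(ZB)\le l$.
\end{proof}

The next examples show that the term $r-1$ in Theorem~\ref{main} cannot be replaced by $\alpha r$ for any constant $\alpha<1$. They also show that Theorem~\ref{exact} needs some hypothesis on the $q_i$.

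\begin{Proposition}\label{sharp}
For every odd prime $p$ there is a $p$-block $B$ with elementary abelian defect group $D=[D,I]$ of rank $r=(p-1)^2$ such that $LL(ZB)-LL(FD^I)\ge r-2r^{3/4}$.
\end{Proposition}
\begin{proof}
Let $m:=p-1$, and let $A:=C_p\rtimes C_m$ be the Frobenius group. The $p'$-group $E:=S_m\wr S_m$ acts on $r=m^2$ points. We take $G:=A\wr E$. Then $B=FG$ is a block with $D=C_p^r$ and $I=C_m\wr E$.

The radical of $ZFA$ has square zero, and the sums $a_1,\ldots,a_m$ of the cosets of $C_p$ form a basis of it. Let $z_j\in JZB$ be the sum of the $r$ copies of $a_j$ in $(FA)^{\otimes r}\subseteq FG$. Then $z_1^m\cdots z_m^m$ is $(m!)^m$ times the sum of all tensors in which every $a_j$ occurs exactly $m$ times. This element is non-zero, so $LL(ZB)\ge r+1$.

On the other hand, $(FC_p)^{C_m}=F[y]/(y^2)$. The fixed points of $S_m$ on the $m$-th tensor power of this algebra form an algebra $F[Y]/(Y^p)$, where $Y$ is the sum of the $m$ copies of $y$. Therefore
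\[FD^I\cong\bigl(F[Y_1,\ldots,Y_m]/(Y_1^p,\ldots,Y_m^p)\bigr)^{S_m}.\]
This algebra is generated by the elementary symmetric polynomials $\sigma_1,\ldots,\sigma_m$. If $\prod_j\sigma_j^{n_j}\ne0$, then $n_j\le m$ for all $j$ and $\sum_jjn_j\le m^2$. With $k:=\lceil\sqrt m\rceil$ we get $\sum_jn_j\le(k-1)m+m^2/k\le2m^{3/2}$. Thus $LL(FD^I)\le2r^{3/4}+1$.
\end{proof}

Exact values of $LL(FD^I)$ are hard to obtain even for cyclic $I$ (see \cite{BHHK}). For homocyclic $D$, however, the size of $LL(FD^I)$ is given by a standard invariant. Let $S$ be the symmetric algebra of the $FI$-module $V:=F\otimes D/\Phi(D)$. Let $\fm$ be the ideal generated by $V$, and let $\fh$ be the ideal generated by the homogeneous $I$-invariants of positive degree. For a power $q$ of $p$, the ideal generated by the $q$-th powers of the elements of $\fm$ is denoted by $\fm^{[q]}$. We set
\[\nu(q):=\max\{k:\fh^k\nsubseteq\fm^{[q]}\},\qquad c:=\lim_{q\to\infty}\frac{\nu(q)}{q}.\]
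The number $c$ is the \emph{$F$-pure threshold} of $\fh$ (see \cite{TW,MTW}). It depends only on the linear group $I\le\GL(V)$.

\begin{Corollary}\label{fpt}
If $D$ is homocyclic of exponent $q>1$ and rank $n$, then $\lvert LL(ZB)-cq\rvert\le n$.
\end{Corollary}
\begin{proof}
By Maschke's Theorem, $V\cong JFD/(JFD)^2$ lifts to a submodule of $JFD$. This gives an $I$-equivariant isomorphism $S/\fm^{[q]}\to FD$ which maps $\fh$ onto $\fa FD$. Hence $LL(FD^I)=\nu(q)+1$. By Theorem~\ref{main} (or by \eqref{KSbound} if $I=1$) it suffices to show that $\nu(q)\le cq\le\nu(q)+n$.

We recall the usual argument for this. If $f\notin\fm^{[q]}$, then $f^p\notin\fm^{[pq]}$. So $\nu(q)/q$ is non-decreasing in $q$, and $\nu(q)\le cq$. For the other inequality we localize at $\fm$. By \cite{NR} there are an ideal $\fb\subseteq\fh$ with $n$ generators and an integer $k$ such that $\fh^{k+j}\subseteq\fb^j$ for all $j$. For every power $q'$ of $p$, the pigeonhole principle gives
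\[\fh^{k+q'(\nu(q)+n)}\subseteq\fb^{q'(\nu(q)+n)}\subseteq(\fb^{\nu(q)+1})^{[q']}\subseteq\fm^{[qq']}.\]
Thus $\nu(qq')<k+q'(\nu(q)+n)$, and we let $q'$ tend to infinity.
\end{proof}

\section{Defect groups with large cyclic factors}

The three lemmas of this section hold for all blocks with abelian defect groups. Let $K:=\Ker\beta$. We begin with another consequence of Lemma~\ref{der}.

\begin{Lemma}\label{frob}
If $z\in ZB$ and $\beta(z)^p=0$, then $z^p=0$.
\end{Lemma}
\begin{proof}
Suppose that $z^p\ne0$, and choose $P\le D$ maximal with $y:=\beta_P(z)^p\ne0$. Then $P<D$ and $y\in\Gamma_P$. Derivations annihilate $p$-th powers, so Lemma~\ref{der} leads to the contradiction $0=\xi(y)=\delta y$.
\end{proof}

For a finite group $H$ we use Külshammer's map (see \cite{Ksurvey})
\[\zeta\colon ZFH\to ZFH,\qquad\zeta(w):=\sum_{x\in H}w(x^p)^{1/p}\,x.\]
It is additive, and it is characterized by the identity $(\zeta(w)a)(1)^p=(wa^p)(1)$ for $a\in FH$. It follows that
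\begin{equation}\label{zeta}
\zeta(z^pw)=z\zeta(w)\qquad(z,w\in ZFH).
\end{equation}
In particular, $\zeta$ commutes with multiplication by block idempotents. By definition it commutes with Brauer homomorphisms, and hence $\beta_P\circ\zeta=\zeta\circ\beta_P$. Note that $\zeta(w)\ne0$ whenever $w$ has a non-zero coefficient at a $p$-regular element. We write $\Omega(P):=\{v\in P:v^p=1\}$ for $P\le D$, and we define
\[X(B):=\{x\in ZB:(v-1)\beta_P(x)=0\text{ for all }P\le D\text{ and }v\in\Omega(P)\}.\]

\begin{Lemma}\label{image}
We have $X(B)=\zeta(ZB)$, $X(B)\cap K=\zeta(K)$ and $X(B)K=0$.
\end{Lemma}
\begin{proof}
If $v\in\Omega(P)$ and $g\in\C_G(P)$, then $(vg)^p=g^p$. Hence $\zeta(ZB)\subseteq X(B)$ and $\zeta(K)\subseteq X(B)\cap K$.

Conversely, let $0\ne x\in X(B)$, and let $P\le D$ have maximal order with $\beta_P(x)\ne0$. Set $H:=\C_G(P)$. By \eqref{Gamma}, $\beta_P(x)$ lies in the free $FP$-module $\Tr_P^H(FH)$. It is annihilated by $v-1$ for all $v\in\Omega(P)$. So it is a linear combination of elements $u\,\Omega(P)^+L^+$, where $u\in P$ and $L$ is a $p$-regular class of $H$ with defect group $P$. The class $L':=\{s^p:s\in L\}$ also has defect group $P$, and $\zeta(u^pL'^+)=u\,\Omega(P)^+L^+$. After multiplying by $e_P$, we obtain $a\in B_P$ such that $\beta_P(x)=\zeta(\Tr_P^H(a))$.

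Let $N:=\N_G(P,e_P)$ and
\[w:=|N:H|^{-1}\,1_B\Tr_P^G(a)\in ZB.\]
Since $\Br_P(\Tr_P^G(a))=\Tr_P^{\N_G(P)}(a)$ and $\beta_P(x)$ is $N$-invariant, we have
\[\beta_P(\zeta(w))=|N:H|^{-1}\Tr_H^N(\beta_P(x))=\beta_P(x).\]
Now let $Q\le D$ with $|Q|\ge|P|$. If $(Q,e_Q)$ is conjugate to $(P,e_P)$, then $\beta_Q(x-\zeta(w))=0$ by what we have just shown. Otherwise $\beta_Q(w)=0$, and so $\beta_Q(x-\zeta(w))=\beta_Q(x)$.

We replace $x$ by $x-\zeta(w)\in X(B)$ and repeat the construction. Each step decreases either $|P|$ or the number of subgroups $Q$ of order $|P|$ with $\beta_Q(x)\ne0$. Thus we arrive at $x=0$, which proves $X(B)=\zeta(ZB)$. If $x\in K$, then $P<D$ and $w\in K$ in every step. This proves the second equation.

Finally, for $k\in K$ and $w\in ZB$ we have $k\zeta(w)=\zeta(k^pw)=0$ by \eqref{zeta} and Lemma~\ref{frob}.
\end{proof}

\begin{Lemma}\label{detect}
Let $z,w\in ZB$ such that $z^p\in X(B)$ and $\beta(z^pw)=0$. Then $z^pw=0$.
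\end{Lemma}
\begin{proof}
Suppose that $z^pw\ne0$. Take a group element at which $z^pw$ has a non-zero coefficient, and apply the Brauer homomorphism for its $p$-part. After conjugating subpairs, we find $u\in D$ such that $u^{-1}\beta_{\langle u\rangle}(z^pw)$ has a non-zero coefficient at a $p$-regular element. We have $\beta_{\langle u\rangle}(X(B))\subseteq X(B_{\langle u\rangle})$. So we may replace $B$, $z$ and $w$ by $B_{\langle u\rangle}$, $\beta_{\langle u\rangle}(z)$ and $u^{-1}\beta_{\langle u\rangle}(w)$, and assume that $\zeta(z^pw)\ne0$.

Next we compute $f:=\beta(\zeta(1_B))\in FD$. By definition $fe_D=\zeta(e_D)\ne0$. The idempotent $e_D$ is supported on $p$-regular elements. Choose $s$ with $e_D(s)\ne0$. Then $f(u)e_D(s)=e_D(u^ps^p)^{1/p}$ for $u\in D$. Therefore $f$ is a non-zero scalar multiple of $\Omega(D)^+$.

The element $\beta(\zeta(w))$ is $I$-invariant and lies in $\Omega(D)^+FD$. By averaging over $I$, we see that it lies in $\Omega(D)^+FD^I=\beta(\zeta(1_B)ZB)$. Hence there is $y\in ZB$ with $\zeta(w)-y\zeta(1_B)\in K$. This difference equals $\zeta(w-y^p)$, so it also belongs to $X(B)$. By Lemma~\ref{image} it has the form $\zeta(k)$ with $k\in K$, and $z^pk=0$. Using \eqref{zeta}, we obtain
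\[\zeta(z^pw)=z\zeta(w)=zy\,\zeta(1_B)+\zeta(z^pk)=zy\,\zeta(1_B).\]
Since $z^pw\in K$, it follows that $\beta(zy)\Omega(D)^+=0$. Thus $\beta(zy)$ lies in the ideal generated by the elements $v-1$ with $v\in\Omega(D)$, and so $\beta(zy)^p=0$. Lemma~\ref{frob} gives $(zy)^p=0$. But then $\zeta(z^pw)=zy\,\zeta(1_B)=\zeta((zy)^p)=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exact}.]
By \eqref{KSbound} and \eqref{split} we may assume that $I\ne1$ and $\C_D(I)=1$. Set $n:=LL(FD^I)$ and $N:=|I|^r$, and note that $h\le r\le N$. We have to show that $(JZB)^n=0$.

For $t\in D$, the element $t-1$ is a root of the polynomial $\prod_{\sigma\in I}(Y-(t^\sigma-1))$, whose non-leading coefficients lie in $\fa$. Therefore
\begin{equation}\label{integral}
(t-1)^{|I|}\in\fa FD.
\end{equation}
Let $q:=\min\{q_1,\ldots,q_r\}$, so that $q/p\ge|I|pN$. Every $v\in\Omega(D)$ has the form $t^{q/p}$ with $t\in D$. Hence $v-1=(t-1)^{q/p}\in\fa^{pN}FD$. In particular, $pN<n$. We claim that
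\begin{equation}\label{deep}
(JZB)^{n-(p-1)N}\subseteq X(B).
\end{equation}
Otherwise $(v-1)\beta_P(y)\ne0$ for some $P\le D$, some $v\in\Omega(P)$ and some product $y$ of $n-(p-1)N$ elements of $JZB$. Since $h\le N$, Proposition~\ref{exchange} gives $(v-1)\fa^{n-pN}\ne0$. This contradicts $\fa^n=0$.

Now we bound the number of generators of $\fa$. Let $t_1,\ldots,t_r$ generate $D$, and let $\fb$ be the ideal of $FD$ generated by the $r$ elements $(t_i-1)^{|I|}$. Then $\dim FD/\fb\le N$. Moreover, $\fb\subseteq\fa FD\subseteq(JFD)^2$ by \eqref{integral} and \eqref{square}. It follows that $\dim\fa FD/\fb\le N-r-1$, so the ideal $\fa FD$ can be generated by $N$ elements. By Nakayama's Lemma these can be taken from $\fa$. Averaging over $I$ shows that they generate $\fa$ as an ideal of $FD^I$. Let $x_1,\ldots,x_N\in JZB$ be preimages of them under $\beta$. Then
\[JZB=K+x_1ZB+\ldots+x_NZB.\]

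By \eqref{deep} and Lemma~\ref{image} we have $(JZB)^{n-1}K=0$. So it remains to consider a monomial $y$ of degree $n$ in $x_1,\ldots,x_N$. Dividing its exponents by $p$ with remainder, we write $y=z^pw$, where $z$ and $w$ are monomials and $w$ has degree at most $(p-1)N$. Then $z^p\in X(B)$ by \eqref{deep}, and $\beta(y)\in\fa^n=0$. Lemma~\ref{detect} shows that $y=0$.
\end{proof}

\end{document}
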